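\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\n}{{\bf n}}
\newcommand{\R}{{\bf R}}
\newcommand{\Lo}{{\cal L}}
\newcommand{\Bo}{{\cal B}}
\newcommand{\No}{{\cal N}}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}
\begin{center}
\textbf{\Large The Grimus--Stockinger formula\\ at all macroscopic distances}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
For an arbitrary wave packet we find, in three and in four dimensions, a
dimensionless parameter whose smallness is necessary and sufficient for the
Grimus--Stockinger formula. The corrections are summed into a closed expression
whose error, apart from the tails of the packet, is $O(1/\kappa R)$ for any packet
size $\sigma$. For event rates averaged over orientations the usual condition
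$R\gg\kappa\sigma^2$ turns out to be unnecessary: the true parameter is $\sigma/R$.
In the isotropic case the correction to the inverse-square law is positive and of
order $\sigma^2/R^2$. Such rates therefore have no deficit at $R\sim\kappa\sigma^2$.
\end{abstract}
PACS: 14.60.Pq

\section{Introduction}

In the field theory of neutrino oscillations \cite{Beuthe} the distance from source
to detector enters the amplitude through the integral
\begin{equation}
{\cal J}(\R)=\int\frac{d^3q}{(2\pi)^3}\,
\frac{e^{-i\q\cdot\R}\,\Phi(\q)}{\q^2-\kappa^2-i0}
\equiv\frac{e^{i\kappa R}}{4\pi R}\,U(R,\n),\qquad \R=R\n,\quad \n^2=1 .
\label{J3}
\end{equation}
The Grimus--Stockinger (GS) theorem \cite{GS} states that $U$ tends to
$f(\n)=\Phi(-\kappa\n)$ as $R\to\infty$. Korenblit and Taychenachev \cite{KT13}
computed the first correction for (\ref{J3}) and for its four-dimensional analogue.
For Gaussian packets of size $\sigma$ they read off from it the conditions
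$\kappa\sigma^2/R\ll1$ and $\kappa^3\sigma^4/R\ll1$; the first scale also appears in
\cite{AK}. The three-dimensional series in $1/R$ was later found to all orders
\cite{NS13,KT15}, without an error bound uniform in the packet. For compact sources
it is the classical series of \cite{Wilcox}. A second expansion, for Gaussian packets
at $R\ll\kappa\sigma^2$, was given in \cite{NS22}. Neither series covers
$R\sim\kappa\sigma^2$. Both have been used to predict a deficit of events relative to
the inverse-square law, and the first is being fitted to reactor data
\cite{NS21,NS26}.

Here these expansions are replaced by inequalities with numerical constants, valid
for every Schwartz function $\Phi$. Theorems \ref{T1} and \ref{T3} bound the error of
the GS formula from above and from below by one parameter, and give a resummed
formula for short, intermediate and long baselines. Theorem \ref{T2} treats averaged
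rates, including the interference of different masses, and lowers the distance
needed for the GS result from $\kappa\sigma^2$ to essentially $\sigma$.

We start from the multipole form of the expansion, due to \cite{KT15}. The closest
precursor of Theorem \ref{T2} is the observation \cite{KS} that power corrections
drop out of the total outgoing flux in potential scattering.

\section{The three-dimensional case}

Write $\Phi(\q)=\int d^3x\,e^{i\q\cdot\x}\varphi(\x)$, so that ${\cal J}$ is the
convolution of $\varphi$ with $e^{i\kappa|\x|}/4\pi|\x|$. Let $\|\cdot\|$ and $\nabla$
be the $L^2$ norm and the gradient on the unit sphere, and let $\Lo=-\nabla^2$, with
eigenvalues $\mu=\ell(\ell+1)$. The spherical Hankel function is
$h_\ell(\kappa R)=(-i)^{\ell+1}e^{i\kappa R}\,w(y)/\kappa R$, where
\begin{equation}
w(y)=\sum_{s=0}^{\ell}\frac{(iy)^s}{s!}\,\mu_0\cdots\mu_{s-1},\qquad
\mu_j=\mu-j(j+1),\qquad y=\frac1{2\kappa R}.
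\label{w}
\end{equation}
Functions of $\mu$ will be read as functions of the operator $\Lo$. The terms of the
series of \cite{KT15} are then
\begin{equation}
t_s=\frac{(iy)^s}{s!}\prod_{j=0}^{s-1}\bigl[\Lo-j(j+1)\bigr]f .
\label{ts}
\end{equation}
For the Gaussian of \cite{KT13}, $t_1$ is the correction found there. For $N\le\ell$
define $w_N$ by $d^Nw/dy^N=i^N\mu_0\cdots\mu_{N-1}w_N$, and put $w_N=0$ for $N>\ell$.
We show in the Appendix that
\begin{gather}
w'=i\mu w-i(y^2w')',\label{ode}\\
1+\tfrac12\beta\le|w|^2\le1+\beta,\qquad |w_N|\le(9/8)^{N+1}
\qquad\text{for }\ \beta\equiv4\mu y^2\le\tfrac14 .\label{bounds}
\end{gather}

Put $\Bo=\Lo/(\kappa R)^2$ and let $\Pi$ be the projector on $\Bo\le1/4$. It keeps the
partial waves whose impact parameter $\sqrt\mu/\kappa$ is at most $R/2$. With
$\varphi_r(\n)=\varphi(r\n)$ define
\begin{equation}
\delta=\frac{5\pi}{\kappa}\int_R^\infty\|\varphi_r\|\,r\,dr
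+4\pi\int_0^\infty\|(1-\Pi)\varphi_r\|\,r^2dr .
\label{delta}
\end{equation}
This measures the tails of the packet: the part beyond the radius $R$ and the part
with impact parameter above $R/2$. We shall see in (\ref{tail}) that it is negligible.

\begin{lemma}\label{L1}
We have $\|U-w(y)\Pi f\|\le\delta$ and $\|(1-\Pi)f\|\le\delta$. Both inequalities
remain true, with the same $\Pi$ and $\delta$, if $U$, $f$ and $y$ are evaluated at
any $\kappa'\ge\kappa$ and $R'\ge R$.
\end{lemma}
\begin{proof}
Let the index $\ell$ denote the component of angular momentum $\ell$. The multipole
expansions of the Green function and of the plane wave give
\begin{gather*}
U_\ell=4\pi Re^{-i\kappa R}\int_0^\infty G_\ell\,\varphi_{r,\ell}\,r^2dr,\qquad
G_\ell=i\kappa\,j_\ell(\kappa r_<)h_\ell(\kappa r_>),\\
f_\ell=4\pi(-i)^\ell\int_0^\infty j_\ell(\kappa r)\,\varphi_{r,\ell}\,r^2dr,
\end{gather*}
where $r_<$ and $r_>$ are the smaller and the larger of $r,R$. Hence
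\[
U_\ell-wf_\ell=4\pi i\kappa Re^{-i\kappa R}\int_R^\infty
\bigl[j_\ell(\kappa R)h_\ell(\kappa r)-h_\ell(\kappa R)j_\ell(\kappa r)\bigr]
\varphi_{r,\ell}\,r^2dr .
\]
Since $j_\ell={\rm Re}\,h_\ell$, the bracket is at most
$|h_\ell(\kappa R)h_\ell(\kappa r)|$ in modulus. On the range of $\Pi$ this is at most
$5/(4\kappa^2Rr)$ by (\ref{bounds}). So $\|\Pi(U-wf)\|$ is bounded by the first term
of (\ref{delta}).

For all $\ell$ we have $|j_\ell|\le1$. Also $|G_\ell|\le1/R$, because $G_\ell$ is an
eigenvalue of a kernel on the sphere whose modulus has integral $1/r_>$. So
$\|(1-\Pi)U\|$ and $\|(1-\Pi)f\|$ are bounded by the second term of (\ref{delta}).
None of these bounds grows when $\kappa$ or $R$ increases with $\Pi$ fixed.
\end{proof}

For $f\ne0$ we now introduce the dimensionless parameter and the resummed operator
\begin{gather}
\xi=\frac1{\|f\|}\left\|\frac{y\Lo}{1+y\Lo}\,f\right\|,\label{xi}\\
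W=(1-\Bo)^{-1/4}\exp\left\{i\kappa R\left[\sqrt{1-\Bo}-1
+\sqrt{\Bo}\,\arcsin\sqrt{\Bo}\,\right]\right\}.\label{W3}
\end{gather}
The operator $W$ is used only on the range of $\Pi$. Its phase is
$\Lo/2\kappa R+\Lo^2/24(\kappa R)^3+\dots$

\begin{theorem}\label{T1}
Let $\kappa R\ge2$ and $N\ge1$. Then
\begin{gather}
\tfrac13\,\xi\|f\|-3\delta\;\le\;\sup_{R'\ge R}\|U(R')-f\|\;\le\;
\tfrac72\,\xi\|f\|+2\delta,\label{T1a}\\
\|U-W\Pi f\|\le\frac43\,\frac{\|\Lo\Pi f\|}{(\kappa R)^3}+\delta
\le\frac{\|f\|}{3\kappa R}+\delta,\label{T1b}\\
\Bigl\|U-\sum_{s<N}\Pi t_s\Bigr\|\le(9/8)^{N+1}\|\Pi t_N\|+\delta .\label{T1c}
\end{gather}
\end{theorem}
\begin{proof}
By Lemma \ref{L1} the supremum in (\ref{T1a}) differs by at most $2\delta$ from
$D=\sup_{0<y'\le y}\|(w(y')-1)\Pi f\|$. From (\ref{bounds}) and $w'=i\mu w_1$ we get
\[
|w(y')-1|\le\min(2.2,\ 1.3\,\mu y)\le\frac72\,\frac{\mu y}{1+\mu y},
\]
which gives the upper bound.

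For the lower bound let $\langle w\rangle$ be the mean of $w$ over $[0,y]$.
Integration of (\ref{ode}) gives $w-1=i\mu y\langle w\rangle+\mu y^2w_1$. Therefore
\[
\mu y\,(1-y|w_1|)\le\mu y\,|1-\langle w\rangle|+|w-1| .
\]
Here $y|w_1|\le1/3$, since $y\le1/4$. Dividing by $1+\mu y$ we find
\[
\frac23\,\frac{\mu y}{1+\mu y}\le|1-\langle w\rangle|+|w-1| .
\]
Apply this to $\Pi f$. Each term on the right contributes at most $D$, and the left
side contributes at least $\frac23(\xi\|f\|-\delta)$. This proves (\ref{T1a}). The
averaging is the device that relates a semigroup to its $K$-functional \cite{BB}.

Inequality (\ref{T1b}) follows from Lemma \ref{L1} and the bound
$|w-W|\le4\mu/3(\kappa R)^3$ of the Appendix. Inequality (\ref{T1c}) follows from
Lemma \ref{L1}, Taylor's formula in $y$, and (\ref{bounds}).
\end{proof}

Thus, up to the tails, the GS formula is accurate from the distance $R$ onward if and
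only if $\xi\ll1$. The resummed formula needs only $\kappa R\gg1$. The
Cauchy--Schwarz inequality, applied to
$y\langle f,\Lo f\rangle=\langle y\Lo(1+y\Lo)^{-1}f,(1+y\Lo)f\rangle$, gives the left
half of the convenient estimate
\begin{equation}
\frac{y\langle f,\Lo f\rangle}{\|f\|\,(\|f\|+y\|\Lo f\|)}\le\xi\le
\min\left(1,\frac{y\|\Lo f\|}{\|f\|}\right).
\label{xib}
\end{equation}

Consider a packet of size $\sigma$ and arbitrary profile, moving along $\n_0$:
\begin{equation}
\Phi(\q)=F\bigl(\sigma(\q+\kappa\n_0)\bigr),\qquad
\varphi(\x)=\sigma^{-3}\psi(\x/\sigma)\,e^{i\kappa\n_0\cdot\x},\qquad
\Lambda=\kappa\sigma\gg1 .
\label{packet}
\end{equation}
Here $F$ is a fixed Schwartz function that does not vanish identically on the plane
orthogonal to $\n_0$. In the variable $\Lambda(\n_0-\n)$ the sphere tends to this
plane as $\Lambda\to\infty$. So $\|\Lo^{k/2}f\|\asymp\Lambda^{k-1}$, where $\asymp$
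means equality up to positive constants depending on $F$ and $k$. Then (\ref{xib})
gives
\begin{equation}
\xi\asymp\min(1,\ \kappa\sigma^2/R).
\label{xi3}
\end{equation}
Each angular derivative of $\varphi_r$ costs at most a factor
$C\Lambda(1+r/\sigma)$, which the decay of $\psi$ reduces to $C\Lambda$. Since
$1-\Pi\le(4\Bo)^k$, we obtain for $R\ge\sigma$ and every $k$
\begin{equation}
\delta/\|f\|\le C_k\,\Lambda\,(\sigma/R)^k .
\label{tail}
\end{equation}
Hence the tails are smaller than any power of $\sigma/R$ and of $1/\Lambda$ once
$R\ge\sigma\Lambda^a$, with any fixed $a>0$. This is what we mean by macroscopic
distances.

The upper bounds also hold pointwise. For $\Lambda\ge1$ one has
$\sum_\ell(2\ell+1)(1+\mu/\Lambda^2)^{-2}\le1+\frac32\Lambda^2$, whence
$\sup|h|\le\frac12\Lambda\|(1+\Lo/\Lambda^2)h\|$ for any smooth $h$ on the sphere. The
operator $\Lo$ commutes with the integral (\ref{J3}), so we may apply (\ref{T1b}) to
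$(1+\Lo/\Lambda^2)\Phi$. For the packet (\ref{packet}), where $\sup|f|\asymp1$, this
gives
\begin{equation}
\sup_\n|U-W\Pi f|\le C\,\frac{\sigma^2}{\kappa R^3}+C_k\,\Lambda\,(\sigma/R)^k .
\label{point}
\end{equation}
At $R=\kappa\sigma^2$ the GS formula has an error of order one, while (\ref{point}) is
of order $(\kappa\sigma)^{-4}$.

All these errors are measured against the overall size of $f$. We make no claim about
the relative error in directions where $f$ is exponentially small, which is what the
second condition of \cite{KT13} controls.

We turn to event rates. A rotation $O$ of all external packets replaces $\Phi(\q)$ by
$\Phi(O^{-1}\q)$, and so replaces $U(R,\n)$ by $U(R,O^{-1}\n)$. Averaging
${\cal J}_1\overline{\cal J}_2$ over orientations therefore gives
\[
\frac{e^{i(\kappa_1-\kappa_2)R}}{(4\pi R)^2}\int d\Omega\;g\,U_1\overline U_2 .
\]
The indices label two mass eigenstates, possibly equal. The weight $g(\n)$ describes
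the distribution of orientations and the acceptance. It is constant for an isotropic
source and an isotropic target when all final states are summed. Polynomial factors,
such as the spinor numerator, can be absorbed in $\Phi$.

\begin{theorem}\label{T2}
Let $U_j,f_j$ correspond to $\Phi_j,\kappa_j$, $j=1,2$. Put $\kappa=\min\kappa_j$ and
$\Delta=|\kappa_1-\kappa_2|$, and suppose $\kappa R\ge2$, $\Delta\le\kappa/2$. Define
$\Pi$ with this $\kappa$, and let $\delta$ be the larger of the two quantities
(\ref{delta}). Define the norm $\No$ and the mean impact parameter $b$ by
\[
\No=\max_j\|f_j\|,\qquad \kappa b\,\No=\max_j\|\nabla\Pi f_j\| .
\]
Then for every real $g$ with $|g|\le1$ and $|\nabla g|\le1/\theta$
\begin{equation}
\left|\int d\Omega\,g\,\bigl(U_1\overline U_2-f_1\overline f_2\bigr)\right|\le
\left[\frac{2b}{\theta R}+\frac{3b^2}{4R^2}\,(1+\Delta R)\right]\No^2
+5\No\delta+\delta^2 .
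\label{T2a}
\end{equation}
For one mass eigenstate and $g=1$, up to an error of at most $5\No\delta+\delta^2$,
\begin{equation}
\left(1+\frac{b^2}{2R^2}\right)\|f\|^2\le\|U\|^2\le
\left(1+\frac{b^2}{R^2}\right)\|f\|^2 .
\label{T2b}
\end{equation}
\end{theorem}
\begin{proof}
For $0\le t\le1/R$ put $u_j=w(t/2\kappa_j)\Pi f_j$ and $v_j=w_1(t/2\kappa_j)\Pi f_j$.
By Lemma \ref{L1}, replacing $U_j$ by $u_j(1/R)$ and $f_j$ by $u_j(0)$ changes the
integral in (\ref{T2a}) by at most $5\No\delta+\delta^2$. After this replacement
(\ref{T2b}) is the first inequality of (\ref{bounds}), summed over partial waves.

To prove (\ref{T2a}), denote $d/dt$ by a prime. Then (\ref{ode}) and $dw/dy=i\mu w_1$
read
\[
2\kappa_ju_j'=i\Lo u_j-i(t^2u_j')'=i\Lo v_j .
\]
Multiply the first equality for $j=1$ by $g\bar u_2$, multiply its conjugate for $j=2$
by $gu_1$, add, and integrate over the sphere. The result is
\begin{equation}
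(\kappa_1+\kappa_2)\,Q'=iS-i(t^2Y)'-(\kappa_1-\kappa_2)Y,
\label{balance}
\end{equation}
where
\begin{gather*}
Q=\int d\Omega\,g\,u_1\bar u_2,\qquad
Y=\int d\Omega\,g\,(\bar u_2u_1'-u_1\bar u_2'),\\
S=\int d\Omega\,g\,(\bar u_2\Lo u_1-u_1\Lo\bar u_2)
=\int d\Omega\;\nabla g\cdot(\bar u_2\nabla u_1-u_1\nabla\bar u_2).
\end{gather*}
The second derivatives, which carry the large parameter $\kappa\sigma^2/R$, have
cancelled in $S$. Integration by parts also gives
\[
Y=\frac i{2\kappa_1}\int d\Omega\,\nabla(g\bar u_2)\cdot\nabla v_1
+\frac i{2\kappa_2}\int d\Omega\,\nabla(gu_1)\cdot\nabla\bar v_2 .
\]
By (\ref{bounds}), $\|u_j\|\le c\No$, $\|\nabla u_j\|\le c\kappa b\No$ and
$\|\nabla v_j\|\le(9/8)^2\kappa b\No$, with $c^2=5/4$. Hence
\[
|S|\le\frac{5\kappa b}{2\theta}\,\No^2,\qquad
|Y|\le\frac32\,b\left(\kappa b+\frac1\theta\right)\No^2 .
\]
Integrating (\ref{balance}) from $0$ to $1/R$ we obtain
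\[
\frac{|Q(1/R)-Q(0)|}{\No^2}\le\frac{5b}{4\theta R}
+\frac{3b^2}{4R^2}(1+\Delta R)+\frac{3b}{4\theta R}\,\frac{1+\Delta R}{\kappa R}.
\]
The last fraction is at most one, and (\ref{T2a}) follows.
\end{proof}

For the packets (\ref{packet}) at macroscopic distances $b\asymp\sigma$. So the GS
formula gives the correct rates and interference terms under the conditions
\begin{equation}
\frac{\sigma}{\theta R}\ll1,\qquad \frac{\sigma^2}{R^2}\,(1+\Delta R)\ll1,
\label{cond}
\end{equation}
where $\Delta R$ is the oscillation phase. The parameter $\kappa\sigma^2/R$ returns
only for $\theta\sim1/\kappa\sigma$, that is, when the ensemble resolves the
diffraction peak of a single packet.

This also explains the deficit found from the series. For real $f$,
\[
|U|^2=f^2+y^2\bigl[(\Lo f)^2-f\Lo^2f+2f\Lo f\bigr]+\dots
\]
For the Gaussian $F({\bf k})=e^{-{\bf k}^2/4}$ this equals
$1-(\kappa\sigma^2/2R)^2+\dots$ at $\n=\n_0$. In \cite{KT15} the angular average is
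replaced by this forward value. But the first two terms in the bracket have equal and
opposite integrals over the sphere, and (\ref{T2b}) shows that the cancellation
persists to all orders. Here $b^2\simeq\sigma^2/2$, so the true average is an excess
of order $\sigma^2/R^2$. For $\kappa=1$ MeV and $1/\sigma=1$ eV this is about
$10^{-12}$ at $R=\kappa\sigma^2\approx20$ cm.

Consequently, for a rate that is an orientation average satisfying (\ref{cond}),
neither of the factors $1-L_0^2/R^2$ and $1-R^2/L_0^2$ with $L_0\sim\kappa\sigma^2$,
proposed in \cite{NS13,NS22,NS26}, can occur.

\section{The four-dimensional case}

Let $R^\mu=(T,\R)=\tau\eta^\mu$, where $\eta$ lies on the hyperboloid $H$ given by
$\eta^2=1$, $\eta^0>0$. With the normalization of \cite{KT13} and $z=im\tau$, put
\begin{equation}
J(R)=\int\frac{d^4q}{(2\pi)^2}\,\frac{e^{-i(qR)}\,\Phi(q)}{q^2-m^2+i0}
\equiv\frac{m^2}{i}\sqrt{\frac\pi2}\,\frac{e^{-z}}{z^{3/2}}\,U(\tau,\eta),
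\label{J4}
\end{equation}
where $\Phi(q)=\int d^4x\,e^{i(qx)}\phi(x)$. The GS formula now reads
$U\approx f(\eta)=\Phi(m\eta)$.

In this section $\|\cdot\|$ is the invariant $L^2$ norm on $H$, and
$\Lo=-\Delta_H-3/4$, where $\Delta_H$ is the Laplacian of $H$. The spectrum of $\Lo$
is $\mu=\nu^2+1/4$, $\nu\ge0$. We set
\begin{gather}
y=\frac1{2m\tau},\qquad \Bo=\frac{\Lo}{(m\tau)^2},\qquad
w(y)=\sqrt{\frac{2z}\pi}\,e^zK_{i\nu}(z),\label{w4}\\
t_s=\frac{(iy)^s}{s!}\prod_{j=0}^{s-1}\bigl[\Lo+j(j+1)\bigr]f,\label{ts4}\\
W=(1+\Bo)^{-1/4}\exp\left\{im\tau\left[1-\sqrt{1+\Bo}
+\sqrt{\Bo}\,\arsinh\sqrt{\Bo}\,\right]\right\},\label{W4}\\
\delta=2\left(\frac{2\pi}m\right)^{3/2}\int_\tau^\infty s^{3/2}\,\|\phi_s\|\,ds,
\qquad\phi_s(\eta)=\phi(s\eta).\label{delta4}
\end{gather}
The parameter $\xi$ is again given by (\ref{xi}), and $w_N$ is defined as before with
$\mu_j=\mu+j(j+1)$. On the mass shell
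\begin{equation}
\Delta_H=(q\partial_q)^2+2(q\partial_q)-q^2\partial_q^2 .
\label{DH}
\end{equation}
So $t_1$ is the correction of \cite{KT13} plus the term $3f/8z$ from the free
propagator, which was omitted there. Complete timelike expansions of free
Klein--Gordon waves are known, see \cite[\S7.2]{Hormander}.

\begin{theorem}\label{T3}
For $m\tau\ge2$
\begin{equation}
\tfrac13\,\xi\|f\|-\delta\;\le\;\sup_{\tau'\ge\tau}\|U(\tau')-f\|\;\le\;
\tfrac72\,\xi\|f\|+\delta .
\label{T3a}
\end{equation}
For all $\tau>0$, with ${\cal V}=\frac32\Lo^{-1/2}\arsinh\sqrt{\Bo}$,
\begin{gather}
\|U-Wf\|\le\|(e^{\cal V}-1)f\|+\delta\le\bigl(e^{3/2m\tau}-1\bigr)\|f\|+\delta,
\label{T3b}\\
\Bigl\|U-\sum_{s<N}t_s\Bigr\|\le\|t_N\|+\delta .\label{T3c}
\end{gather}
\end{theorem}
\begin{proof}
By the Appendix, $|w_N|\le1$ for all $N$, $|w-W|\le e^{\cal V}-1$, and (\ref{ode})
holds with the opposite sign of its last term. It is therefore enough to prove
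\begin{equation}
\|U-w(y)f\|\le\delta .
\label{rep4}
\end{equation}
The proof of Theorem \ref{T1} then applies with $\Pi=1$, since the sign plays no role
in it and $\delta$ decreases with $\tau$.

The identity
\[
\frac1{q^2-m^2+i0}=\frac1{(q_0-i0)^2-\q^2-m^2}-2\pi i\,\vartheta(q_0)\,
\delta_{\rm D}(q^2-m^2),
\]
with the step function $\vartheta$ and the Dirac function $\delta_{\rm D}$, splits $J$
into the advanced field $J_a$ and the free wave
\[
J_+=\frac{m^2}{4\pi i}\int_Hd\eta'\,e^{-z(\eta\eta')}f(\eta') .
\]
An integrable kernel $k(r)$ that depends only on the geodesic distance $r$ on $H$ acts
as the multiplier $4\pi\nu^{-1}\int_0^\infty k(r)\sin\nu r\,\sinh r\,dr$
\cite{Helgason}. For $k=e^{-z\cosh r}$ with ${\rm Re}\,z>0$ this equals
\[
\frac{4\pi}z\int_0^\infty e^{-z\cosh r}\cos\nu r\,dr=\frac{4\pi}z\,K_{i\nu}(z).
\]
The phases $m\tau\cosh r\pm\nu r$ have second derivative at least $m\tau$. By van der
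Corput's lemma the multiplier stays bounded, uniformly in $\nu$, as $z\to im\tau$. So
the limit may be taken in $L^2$, and also pointwise because $f$ is integrable. Thus
$J_+$ contributes exactly $w(y)f$ to $U$.

The advanced field satisfies $(\partial^2+m^2)J_a=-4\pi^2\phi$. For $v=\tau^{3/2}J_a$
this becomes
\[
\partial_\tau^2v+(m^2+\Lo/\tau^2)\,v=-4\pi^2\tau^{3/2}\phi_\tau .
\]
Suppose first that $\phi$ has compact support. Then $v$ has bounded support in the
forward cone and vanishes for large $\tau$. For each $\mu$ the homogeneous equation
has the solutions $e^{-im\tau}w$ and its conjugate. Their moduli are at most one and
their Wronskian is $2im$, so the Green function is at most $1/m$ in modulus. Hence
\[
\|v(\tau)\|\le\frac{4\pi^2}m\int_\tau^\infty s^{3/2}\|\phi_s\|\,ds .
\]
A cutoff and Fatou's lemma extend this to every Schwartz $\phi$. The contribution of
$J_a$ to $U$ has modulus $(2/\pi m)^{1/2}|v|$, which gives (\ref{rep4}).
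\end{proof}

Take a packet $\Phi(q)=F(\sigma(q-p))$ with $p=(E,0,0,\kappa)$ and $p^2=m^2$. Let the
Schwartz profile $F$ be fixed in the laboratory frame, with
$F_0({\bf k})\equiv F(k^3,{\bf k})\not\equiv0$. Let $E\sigma$ and $\gamma=E/m$ be
large. In the variable ${\bf k}=\sigma(\q-{\bf p})$ the function $f$ tends to $F_0$,
and by (\ref{DH}) $(E\sigma)^{-2}\Lo f$ tends to $-\partial_3^2F_0$. The invariant
measure is $d^3q/m^2q_0$. Hence
\[
\|f\|^2\asymp\frac1{m^2E\sigma^3},\qquad
\langle f,\Lo f\rangle\asymp(E\sigma)^2\|f\|^2,\qquad
\|\Lo f\|\asymp(E\sigma)^2\|f\| .
\]
The decay of $\phi$ gives $\delta/\|f\|\le C_k\gamma^{1/2}(\sigma/\tau)^k$ for
$\tau\ge\sigma$ and every $k$. With $T=\gamma\tau$, the time on the classical
trajectory, (\ref{xib}) yields
\begin{equation}
\xi\asymp\min\left(1,\frac{E^2\sigma^2}{m\tau}\right)
=\min\left(1,\ \gamma^2\,\frac{E\sigma^2}{T}\right).
\label{xi4}
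\end{equation}
In \cite{KT13} the conditions in three and four dimensions were found to agree. This
is so when $\sigma$ is the size in the neutrino rest frame. For a packet of size
$\sigma$ in the laboratory, (\ref{T3a}) and (\ref{xi4}) show that the
four-dimensional formula requires a distance larger by the factor $\gamma^2$. This is
the longitudinal dispersion length of \cite{Beuthe}. The resummed formula (\ref{T3b})
has no such restriction.

Finally, a stationary source requires an integration over $T$, which returns us to
three dimensions. Indeed $J=-2\pi\int dq_0\,e^{-iq_0T}{\cal J}(\R)$, where ${\cal J}$
is (\ref{J3}) with the function $\Phi(q_0,-\q)$ and $\kappa^2=q_0^2-m^2$. Suppose the
$\Phi_j$ are supported at energies where the hypotheses of Theorem \ref{T2} hold.
Parseval's identity gives, in the notation of Section 2,
\begin{equation}
\int dT\!\int d\Omega\,g\,J_1\overline J_2=\frac\pi{2R^2}\int dq_0\,
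e^{i(\kappa_1-\kappa_2)R}\int d\Omega\,g\,U_1\overline U_2 .
\label{Pars}
\end{equation}
Theorem \ref{T2} applies at each $q_0$. So the time-integrated rate of the full
propagator obeys the inverse-square law under the conditions (\ref{cond}), and neither
(\ref{xi3}) nor (\ref{xi4}) has to be small.

\section{Appendix}

We need bounds on $w$ that are uniform in $\mu$. Those of \cite{Nemes} do not serve
here, since they require $\ell<N$ in three dimensions and contain a factor
$\cosh\pi\nu$ in four.

Put $\varepsilon=1$, $x=\kappa R$ in three dimensions, and $\varepsilon=-1$, $x=m\tau$
in four. Then $y=1/2x$ and $\mu_j=\mu-\varepsilon j(j+1)$. The function $w$ is smooth
up to $y=0$. In the first case it is a polynomial, and in the second
\[
w=\frac1{\Gamma(i\nu+1/2)}\int_0^\infty e^{-s}\,s^{i\nu-1/2}(1-iys)^{i\nu-1/2}ds .
\]
Bessel's equation for $u=e^{i\varepsilon x}w$ reads
\begin{equation}
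u_{xx}+Pu=0,\qquad P=1-\varepsilon\mu/x^2,
\label{bessel}
\end{equation}
or equivalently $w'=i\mu w-i\varepsilon(y^2w')'$. Differentiating $N$ times in $y$ we
find
\begin{equation}
\varepsilon\bigl[y^2w_N''+2(N+1)y\,w_N'\bigr]-iw_N'=\mu_Nw_N,\qquad
w_N'=i\mu_Nw_{N+1},\qquad w_N(0)=1 .
\label{odeN}
\end{equation}
Following Sonin's method, multiply the first equation by $2\bar w_N'$, take the real
part and integrate. This gives
\begin{equation}
|w_N|^2=1+\varepsilon\mu_N\left[y^2|w_{N+1}|^2
+(4N+2)\int_0^ys\,|w_{N+1}(s)|^2ds\right].
\label{energy}
\end{equation}
In four dimensions all $\mu_N$ are positive, so $|w_N|\le1$.

In three dimensions the case $\ell=0$ is trivial, so let $\ell\ge1$. Then $\mu_N>0$
for $N<\ell$, $\mu_\ell=0$ and $w_\ell=1$. By (\ref{energy}), $|w_N|\ge1$ for
$N\le\ell$. Inserting $|w_1|\ge1$ into (\ref{energy}) for $N=0$ gives
$|w|^2\ge1+\beta/2$.

For the upper bounds, rewrite (\ref{odeN}) for $N<\ell$ as
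\[
w_N=\bigl[1+2i(N+1)y\bigr]w_{N+1}-\mu_{N+1}\,y^2\,w_{N+2}.
\]
For $\beta\le1/4$ we have $0\le\mu_{N+1}y^2\le1/16$. If
$|w_{N+2}|\le\frac98|w_{N+1}|$, then
$|w_N|\ge(1-\frac9{128})|w_{N+1}|\ge\frac89|w_{N+1}|$. Downward induction from
$N=\ell-1$ gives $|w_N|\le(9/8)^N|w|$. Let $M$ be the maximum of $|w|^2$ on $[0,y]$.
By (\ref{energy}), $M\le1+\frac{81}{128}\beta M$, whence $M\le1+\beta<(9/8)^2$. This
proves (\ref{bounds}). The growth of $|w|$ with $y$ is classical
\cite[\S13.74]{Watson}.

The operators (\ref{W3}) and (\ref{W4}) are the Liouville--Green approximations to
(\ref{bessel}):
\[
W=P^{-1/4}\exp\left\{i\varepsilon\int_x^\infty\bigl(1-\sqrt P\,\bigr)dx'\right\}.
\]
Olver's theorem \cite[Ch.~6, Theorem 2.2]{Olver} states that if $P>0$ on $[x,\infty)$,
then the solution asymptotic to $e^{i\varepsilon x}$ satisfies
\[
\left|\frac wW-1\right|\le e^{V}-1,\qquad
V=\int_x^\infty\bigl|P^{-1/4}(P^{-1/4})_{xx}\bigr|\,dx' .
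\]
In our case
\[
P^{-1/4}(P^{-1/4})_{xx}=\frac{\mu}{x^4P^{3/2}}
\left[\frac32\,\varepsilon+\frac54\,\frac{\mu}{x^2P}\right].
\]
In three dimensions $P\ge3/4$, so this is at most $3\mu/x^4$, and
$V\le\mu/x^3\le1/8$ for $x\ge2$. With $|W|\le(4/3)^{1/4}$ we obtain
$|w-W|\le4\mu/3x^3$. In four dimensions $|W|\le1$ and the bracket is at most $3/2$ in
modulus. Therefore
\[
V\le\frac32\int_x^\infty\frac{ds}{s\sqrt{s^2+\mu}}
=\frac3{2\sqrt\mu}\arsinh\frac{\sqrt\mu}x\le\frac3{2x},
\]
which is the bound used in Theorem \ref{T3}.

\end{document}
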